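\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm,a4paper]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\Lev}{Lev}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\subjclass[2020]{35Q55, 35B25, 35B44, 53C55}
\keywords{Landau-Lifshitz-Gilbert equation, Schr\"odinger maps, inviscid limit, anomalous dissipation}
\title[Anomalous dissipation]{Anomalous dissipation in the inviscid limit of the Landau-Lifshitz-Gilbert equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the energy dissipated by the Landau-Lifshitz-Gilbert equation need not vanish with the damping parameter. On the plane, and on the torus in every dimension $n\ge2$, there are a compact K\"ahler target and one smooth initial map for which the damped solutions stay smooth on a fixed interval $[0,2T]$, while their dissipation rate converges to zero on $(0,T)$ and to a positive constant on $(T,2T)$. There is no forcing, and neither the target nor the initial map depends on the damping. The proof constructs the family of solutions first and the K\"ahler metric afterwards.
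\end{abstract}
\maketitle

\section{Introduction}

We consider the Landau-Lifshitz-Gilbert (LLG) equation for maps from a flat domain $M$ into a K\"ahler manifold $(N,g,J)$. In Gilbert's form it reads
\begin{equation}\label{LLG}
(\e-J)\p_tu=\tau(u),\qquad u(0)=u_0,
\end{equation}
where $\tau(u)=\sum_j\nabla_j\p_ju$ is the tension field and $\e>0$ is the damping parameter. For $N=\Sp$, rescaling time by the factor $1+\e^2$ gives the equation of ferromagnetism
$\p_tu=u\times\Delta u-\e\,u\times(u\times\Delta u)$.
Setting $\e=0$ gives the Schr\"odinger map equation
\begin{equation}\label{SM}
\p_tu=J\tau(u).
\end{equation}
Smooth solutions of \eqref{LLG} satisfy
\begin{equation}\label{energy}
E(u(t))+\e\int_0^t\!\!\int_M|\p_tu|^2\,dx\,dt'=E(u_0),\qquad E(u)=\frac12\int_M|du|^2\,dx.
\end{equation}
A basic question about the inviscid limit is whether the dissipation term in \eqref{energy} tends to zero with $\e$. When it does not, one speaks of \emph{anomalous dissipation}.

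The known results on this limit concern regimes in which \eqref{SM} is regular. Ding and Wang \cite{DW} obtained local smooth Schr\"odinger maps as limits of damped solutions. Guo and Huang \cite{GH} proved, for $N=\Sp$ and small data in $\dot B^{n/2}_{2,1}(\R^n)$, $n\ge3$, that the damped solutions are global and converge in the critical space on every bounded time interval. They built on the small data theory of \cite{Bej,IK}; see \cite{BIKT,Li} for the critical Sobolev spaces. For large data in the energy-critical dimension $n=2$, Schr\"odinger maps can blow up \cite{MRR,Per,JXYZ}, and they need not scatter even below the energy of harmonic maps \cite{Wei}. The damped flow can blow up too \cite{XZ,WZZ}, by the bubbling mechanism studied in \cite{LZ}. These large data results treat one value of $\e$ at a time. They do not describe the limit $\e\to0$ beyond a singularity of \eqref{SM}.

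Anomalous dissipation is classical for the Burgers equation, and it is a central hypothesis in the theory of turbulence. It has been proved for passive scalars in prescribed rough velocity fields \cite{DEIJ,CCS,AV}, and for the Navier-Stokes equations with forces that depend on the viscosity \cite{BD}. We know of no earlier example for \eqref{LLG}. Our main result gives one, with a fixed smooth datum and along the full limit $\e\to0$. Norms of maps refer to an isometric embedding of $N$ in a Euclidean space.

\begin{thm}\label{main}
Let $M=\R^2$ or $\T^2$. There exist a compact K\"ahler manifold $N$, a smooth map $u_0:M\to N$, and constants $T,\kappa,\e_0>0$ with the following properties. For $0<\e\le\e_0$ the solution $u_\e$ of \eqref{LLG} is smooth on $[0,2T]\times M$. If $M=\R^2$, it differs from a constant by a function in $C([0,2T];H^k)$ for every $k$. As $\e\to0$:

\textup{(1)} The measures $\e|\p_tu_\e|^2dx\,dt$ converge weakly to $\kappa\,1_{[T,2T]}(t)\,dt\otimes\delta_{x=0}$, and
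\[
E(u_\e(t))\longrightarrow E(u_0)-\kappa\,(t-T)_+\quad\text{uniformly on }[0,2T].
\]

\textup{(2)} The maps $u_\e$ converge to a map $u$ in $C([0,2T];H^r)$ for every $0\le r<1$, and locally smoothly away from $[T,2T]\times\{0\}$. The limit is a smooth solution of \eqref{SM} on $[0,T)$ and on $[T,2T]$. For $t\ge T$ we have $E(u(t))=E(u_0)-2\kappa T$, and $u_\e(t)$ does not converge in $\dot H^1$.

\textup{(3)} $\|du(t)\|_\infty\sim(T-t)^{-3/4}$ as $t\uparrow T$, and $\|du_\e(t)\|_\infty\sim\e^{-1/2}$ for each fixed $t\in(T,2T]$.
\end{thm}

Taking maps that depend on two variables only, we obtain anomalous dissipation on $\T^n$ for every $n\ge2$. On the circle, Schr\"odinger maps into compact K\"ahler manifolds do not blow up \cite{WZ}. Since the $u_\e$ are smooth, the energy in (1) is removed by the damping term itself, and not at singular times of the damped flow.

The target is built for the purpose. As a complex manifold it is the product of $\mathbb{CP}^1$ and a torus of large dimension. The theorem does not decide whether anomalous dissipation occurs for the round sphere, and it does not cover $\R^n$ with $n\ge3$.

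The mechanism is as follows. A soliton that rotates with two independent frequencies collapses until its width is $\sqrt\e$. It then stops shrinking, and the damping moves it at finite speed along a family of solitons of decreasing energy. An explicit polynomial model describes both stages and the transition between them. We attach to the soliton a regular background solution whose values determine $(t,\e,x)$. This allows one metric to govern all the $u_\e$, although they start from the same map.

The idea of choosing a solution subject to the conservation laws, and designing the nonlinearity afterwards, is due to Tao \cite{Tao}, who used it for supercritical Schr\"odinger systems. Here the nonlinearity must come from a K\"ahler metric, and that metric must be smooth on the closure of the images of a singular family of solutions.

\section{Definitions and notations}

We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Repeated indices $j,k\in\{1,2\}$ are summed. Fix a smooth $\eta:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\mu=(\e-i)^{-1}$, so that $\operatorname{Re}\mu\ge0$ and \eqref{LLG} reads $\p_tu=\mu\tau(u)$.

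The K\"ahler form is $\omega(X,Y)=g(JX,Y)$. On $\C^m$ we use the flat metric $g_0$ and the primitive $\alpha_0=\frac12g_0(iz,dz)$ of its K\"ahler form. For a real function $\phi$ we set, in holomorphic coordinates,
\[
\Lev\phi(X,Y)=D^2\phi(X,Y)+D^2\phi(JX,JY).
\]
If $g+\Lev\phi$ is positive, it is a K\"ahler metric with form $\omega+d(-d\phi\circ J)$.

\subsection*{The tangential equations}
Let $P$ be a manifold with corners that carries a function $\e$, a vector field $V$, and two coordinate fields $\p_1,\p_2$. For $\Psi:P\to N$ put
\[
F(\Psi)=(J-\e)V\Psi+\nabla_j\p_j\Psi .
\]
For a symmetric $2$-tensor $h$ and a $2$-form $\sigma$ on $P$, define a $1$-form $\E=\E(h,\sigma)$ by its values on coordinate fields $Z$:
\begin{equation}\label{E}
\E(Z)=\sigma(V,Z)-\e h(V,Z)+\p_jh(\p_j,Z)-\tfrac12Zh_{jj},\qquad h_{jk}=h(\p_j,\p_k).
\end{equation}
This expression is linear in $(h,\sigma)$. Since $\nabla$ is metric and torsion free,
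\begin{equation}\label{tan}
g(F(\Psi),d\Psi(\cdot))=\E(\Psi^*g,\Psi^*\omega).
\end{equation}

We write $h+i\sigma>0$ if $h(X,X)+h(Y,Y)>2\sigma(X,Y)$ for all $(X,Y)\ne0$. For a pullback by $\Psi$, the difference of the two sides is $|X\Psi+JY\Psi|^2$. It is therefore nonnegative, and it is positive definite exactly when $\Psi$ is a totally real immersion.

We say that $\Psi$ is \emph{isolated on} a compact set $K\subset P$ if, for every $z\in K$, it is a totally real immersion at $z$ and $\Psi(z_n)\to\Psi(z)$ implies $z_n\to z$. This property persists when components are added to $\Psi$.

We use two choices of $P$. In the \emph{physical variables} $(t,\e,x)$ we take $V=\p_t$ and $\p_j=\p_{x_j}$. Then $F(\Psi)=0$ says that $\Psi$ is a family of solutions of \eqref{LLG}. The second choice is described next.

\subsection*{The rescaled variables}
On the strip $p\ge0$, $0\le q\le1$, define the polynomials
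\begin{equation}\label{poly}
\begin{gathered}
\delta=p^2q^2,\qquad a=1-q^4,\qquad s=p^4a,\qquad \lambda=p^3q,\qquad b=\tfrac32\delta q^4,\\
t=s-\tfrac12\delta^2,\qquad \e=s\delta,\qquad
V_0=\tfrac14\delta\big((1-3q^4)p\,\p_p-3(1-q^4)q\,\p_q\big).
\end{gathered}
\end{equation}
Here $\lambda$ will be the width of the soliton, and $s$ will measure the dissipated energy. Direct computation gives
\begin{equation}\label{ids}
\begin{gathered}
p^4=s+\delta^2,\qquad\lambda^2=\delta p^4,\qquad \e=a\lambda^2,\qquad p^4ds=s\,dt+\delta\,d\e,\\
V_0\delta=-\delta^2,\quad V_0s=\e,\quad V_0\e=0,\quad V_0t=\lambda^2,\quad V_0\lambda=-b\lambda.
\end{gathered}
\end{equation}

Let $\ZZ_0=\{t\ge0,\ \e=0\}$. The map $(p,q)\mapsto(t,\e)$ is a diffeomorphism from $\{\delta>0\}$ onto $(\R\times[0,\infty))\setminus\ZZ_0$. Indeed, $t=\e/\delta-\delta^2/2$ decreases strictly in $\delta$, and $(s,\delta)\mapsto(t,\e)$ has Jacobian $p^4$. On the box $\mathcal B=[-\frac12,3]\times[0,1]$ the variable $p$ is bounded. The identity $\delta^3=2\e-2t\delta$ gives
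\begin{equation}\label{dist}
\e+t_-\lesssim\delta\lesssim(\e+t_-)^{1/3},\qquad \delta^3\le\lambda^2\lesssim\delta,
\end{equation}
where $t_-=\max(-t,0)$. On $\mathcal B\setminus\ZZ_0$ define the phases
\[
\vartheta_1=\int_{-1/2}^t\lambda^{-2}dt',\qquad \vartheta_2=\int_{-1/2}^t(1+t')\lambda^{-2}dt'.
\]
Each $(t,\e)$-derivative of $p,q,\lambda^{\pm1},\vartheta_1,\vartheta_2$ is $O(\delta^{-C})$ for some $C$. For the first three this holds because the derivatives are polynomials in $p^{\pm1},q^{\pm1}$, and $p,q\gtrsim\delta^{1/2}$. For the phases we also use that $\delta$ decreases in $t$.

For a small $\delta_0\le\frac13$, which will be decreased finitely many times, put
\[
Q=\{(p,q):p^4\le3,\ \delta\le\delta_0\}\times\T^2_\theta,\qquad
V_1=V_0+\p_{\theta_1}+(1+t)\p_{\theta_2}.
\]
On $Q$ we have $(t,\e)\in\mathcal B$. The \emph{rescaled variables} are $P=Q\times\R^2_y$, with $V=V_1+b\,y^k\p_k$ and $\p_j=\p_{y^j}$. They are related to the physical variables by
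\[
\pi(p,q,\theta,y)=(t,\e,\lambda y),\qquad \Upsilon(t,\e,x)=(p,q,\vartheta_1,\vartheta_2,x/\lambda).
\]
By \eqref{ids}, $\pi$ sends $(V,\p_j)$ to $(\lambda^2\p_t,\lambda\p_{x_j})$, and $\Upsilon$ sends $(\p_t,\p_{x_j})$ to $(\lambda^{-2}V,\lambda^{-1}\p_j)$. Hence composition with either map preserves $F=0$.

Pullback by either map also preserves $\E=0$. To see this, write the last two terms of \eqref{E} as $\mathcal L_{\p_j}\iota_{\p_j}h-\frac12dh_{jj}$. This expression is multiplied by $f^2$ when each $\p_j$ is replaced by $f\p_j$, provided $\p_1f=\p_2f=0$.

\subsection*{Function spaces and symmetry}
Let $\mathcal A$ be the space of smooth functions of $(p,q)$ with values in the Schwartz space $\mathcal S(\R^2)$. An element is \emph{flat} if every seminorm of every derivative is $O(\delta^n)$ for all $n$. A smooth $\mathcal S$-valued function of $(t,\e)\in\mathcal B$ is \emph{flat} if it vanishes to infinite order on $\ZZ_0$. By \eqref{dist} and the derivative bounds above, the two notions correspond under the substitution $x=\lambda y$. Both are preserved by multiplication by $\lambda^{\pm1}$ and $e^{\pm i\vartheta_j}$.

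A tensor is \emph{invariant} if it is preserved by $O(2)$ acting on the spatial variable and, in the rescaled variables, by translations in $\theta$. We use two elementary facts. First, if $f\in C_c^\infty(\R^2)$ is radial and $\int f=0$, then
\[
\mathcal Df(y)=y\int_0^1f(\rho y)\rho\,d\rho
\]
is an invariant vector field with divergence $f$. It is supported in any centred disc or annulus that supports $f$. Second, a compactly supported invariant $1$-form on $\R^2$ is the differential of a compactly supported radial function.

\section{Uniform families of solutions}

In this section we construct linear solutions that are smooth in the rescaled variables down to $\delta=0$. We then construct the background solution.

\begin{lem}\label{flat}
If $f$ is flat on $\mathcal B$, then $(i-\e)\p_tv+\Delta v=f$ has a flat solution $v$ on $\mathcal B$. The map $f\mapsto v$ is linear and commutes with $O(2)$.
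\end{lem}

\begin{proof}
We solve backwards in time at low frequencies and forwards at high frequencies:
\[
\hat v(t,\e,\xi)=-\mu\Big[\eta(\e|\xi|^2)\int_3^t+\big(1-\eta(\e|\xi|^2)\big)\int_{-1/2}^t\Big]e^{-\mu(t-t')|\xi|^2}\hat f(t',\e,\xi)\,dt'.
\]
The exponential is bounded in both terms, and its derivatives grow polynomially in $\xi$. So $v$ is smooth with values in $\mathcal S$, and it solves the equation. All derivatives of the second term vanish at $\e=0$. At a point of $\ZZ_0$, the derivatives of the first term involve only derivatives of $f$ on $\ZZ_0$, so they vanish too.
\end{proof}

\begin{lem}\label{profile}
There are $R>0$ and a smooth map $w:Q\times\R^2\to\C^6$, Schwartz in $y$, such that:

\textup{(1)} $F(w)=0$ for $|y|\ge R$;

\textup{(2)} $w^*g_0$ and $w^*\alpha_0$ are invariant;

\textup{(3)} if $\delta_0$ is small, $w$ is nonzero and isolated on $Q\times\{|y|\le3R\}$.
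\end{lem}

\begin{proof}
{\bf Step 1:} The leading term.

Let $K_0,K_1$ be the modified Bessel functions. The logarithmic derivative of $K_1(\sqrt2r)/K_0(r)^2$ tends to $2-\sqrt2>0$. So, for large $R$, there is an $O(2)$-equivariant diffeomorphism $Y$ of $\R^2$ with
\[
Y(y)=\frac{K_1(\sqrt2|y|)}{K_0(|y|)^2}\frac y{|y|}\qquad(|y|\ge R).
\]
Choose positive radial functions $X_\Omega$, smooth in $(\Omega,y)$ for $\Omega>0$, that equal $K_0(\sqrt\Omega|y|)$ for $|y|\ge R$. Set
\[
w^0=\big(e^{i\theta_1}X_1,\ e^{i\theta_2}X_{1+t},\ pe^{i\theta_1}X_1,\ qe^{i\theta_1}X_1,\ e^{2i\theta_1}X_1^2Y\big).
\]
Each component is $e^{i\Theta}W_0$, where $\Theta\in\{\theta_1,\theta_2,2\theta_1\}$ and $W_0\in\mathcal A$. With $\Omega=V\Theta\in\{1,1+t,2\}$, we have $(\Delta-\Omega)W_0=0$ for $|y|\ge R$.

{\bf Step 2:} The correction.

For $W\in\mathcal A$ we have $F(e^{i\Theta}W)=e^{i\Theta}(\Delta-\Omega+H)W$, where
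\[
H=-i\e\Omega+(i-\e)(V_0+b\,y\cdot\nabla).
\]
By \eqref{poly} and \eqref{ids}, $H$ maps $\delta^n\mathcal A$ into $\delta^{n+1}\mathcal A$. Define $W_{n+1}=(\Omega-\Delta)^{-1}HW_n\in\delta^{n+1}\mathcal A$. Form the Borel sum
\[
W=W_0+\sum_{n\ge1}\eta(\delta/\rho_n)W_n,
\]
with $\rho_n\to0$ sufficiently fast. Then $(\Delta-\Omega+H)W=(\Delta-\Omega)W_0+f$, where $f$ is flat.

Let $\vartheta\in\{\vartheta_1,\vartheta_2,2\vartheta_1\}$ correspond to $\Theta$. Apply Lemma \ref{flat} to $\lambda^{-2}e^{i\vartheta}f(p,q,x/\lambda)$, obtaining $v$. Subtracting the flat function $e^{-i\vartheta}v(t,\e,\lambda y)$ from $W$ removes $f$. The resulting components $e^{i\Theta}W$ define $w$, and (1) holds. Every operation commutes with $O(2)$. Thus $O(2)$ and the translations in $\theta$ act on $w$ through unitary matrices, which gives (2).

{\bf Step 3:} Isolation.

The holomorphic functions $\log z_1$, $\log z_2$, $z_3/z_1$, $z_4/z_1$, $(z_5,z_6)/z_1^2$ take on $w^0$ the values
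\[
i\theta_1+\log X_1,\quad i\theta_2+\log X_{1+t},\quad p,\quad q,\quad Y(y).
\]
Their Jacobian matrix with respect to $(\theta_1,\theta_2,p,q,y)$ is invertible over $\C$. So $w^0$ is an injective totally real immersion.

Since $w-w^0$ is $\delta$ times a smooth function, and $d\delta=0$ where $\delta=0$, the maps $w$ and $w^0$ agree to first order on $\{\delta=0\}$. Hence, for small $\delta_0$, $w$ is a totally real immersion and is bounded away from zero on $Q\times\{|y|\le3R\}$.

Suppose that, for a sequence $\delta_0\to0$, a point of this set had the same image as another point of $Q\times\R^2$. As $w\to0$ uniformly for $|y|\to\infty$, both points would converge along a subsequence. Their limits would coincide, because $w^0$ is injective. This contradicts the local injectivity of an immersion. So every point of $Q\times\{|y|\le3R\}$ is the only preimage of its image. The decay at infinity and compactness then give (3).
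\end{proof}

Linear solutions alone cannot serve as a background. They depend holomorphically on $\mu t$, so their derivatives in $t$ and $\e$ are complex multiples of each other. A factor $\Sp$ removes this degeneracy.

\begin{lem}\label{back}
Let $N_0=\Sp\times\C^4$. After dilating $M$ by a suitable factor $L\ge1$, there are $\e_1>0$ and a bounded smooth map
\[
B:[-2,3]\times[0,\e_1]\times M\to N_0
\]
such that $F(B)=0$, $B(-2,\e,\cdot)$ is independent of $\e$, and $B$ is isolated on $[-1,3]\times[0,\e_1]\times\{|x|\le1\}$. If $M=\R^2$, then $B$ minus a constant is smooth in $(t,\e)$ with values in every $H^k$.
\end{lem}

\begin{proof}
We first work on the undilated domain, with initial time $0$.

{\bf Step 1:} The sphere component.

Let $\gamma$ be a unit speed geodesic of $\Sp$. Let $v_0=\gamma\circ f$, where $f\in C_c^\infty(M)$ equals $x_1+x_1^2$ near $0$. By the covariant energy estimates of \cite{DW}, the solutions $v$ of \eqref{LLG} with datum $v_0$ and $0<\e\le1$ exist on a common interval $[0,T_0]$. Moreover $v-\gamma(0)$ is bounded there in every $H^k$, uniformly in $\e$.

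For $\e>0$ the equation is parabolic, so $v$ is smooth in $\e$. Let $\mathcal J\psi=\nabla_j\nabla_j\psi+\mathrm R(\psi,\p_jv)\p_jv$ be the linearization of $\tau$, where $\mathrm R$ is the curvature tensor. The fields $\psi_n=\nabla_\e^{n-1}\p_\e v$ satisfy
\[
\nabla_t\psi_n=\mu\mathcal J\psi_n+f_n,\qquad\psi_n(0)=0.
\]
Here $f_n$ is a polynomial in covariant spatial derivatives of $dv,\psi_1,\dots,\psi_{n-1}$. Since $\operatorname{Re}\mu\ge0$ and $\nabla J=0$, covariant energy estimates and induction on $n$ bound each $\psi_n$ in every $H^k$, uniformly in $\e$. Thus $v$ extends smoothly to $\e=0$.

At $\e=0$ we have $\nabla_t\psi_1=J\mathcal J\psi_1+\tau(v)$ and $\nabla_t\tau(v)=\mathcal JJ\tau(v)$. Therefore
\[
\p_\e v-t\,\tau(v)=\tfrac12t^2(J\mathcal J-\mathcal JJ)\tau(v_0)+O(t^3).
\]
Only the curvature term contributes to the commutator. At $x=0$ we have $\p_1v_0=\gamma'$, $\p_2v_0=0$ and $\tau(v_0)=2\gamma'$, so the commutator term equals $-2J\gamma'\ne0$. Hence
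\begin{equation}\label{nonhol}
\p_\e v-t\,\tau(v)\ne0\qquad\text{for $\e=0$, small $t>0$ and small $|x|$.}
\end{equation}

{\bf Step 2:} The flat components.

On $\R^2$ take $(G,\p_1G,\p_2G,\Delta G)$, where $G=\zeta^{-1}e^{-|x|^2/4\zeta}$ and $\zeta=1+\mu t$. Then
\[
\zeta^{-1}=\sum_j(\p_jG/G)^2-\Delta G/G,\qquad x=-2\zeta\,\nabla G/G.
\]
On $\T^2=\R^2/(2\pi\mathbb Z)^2$ take $(e^{ix_1-\mu t},e^{-ix_1-\mu t},e^{ix_2-\mu t},0)$, with $t<1$. In both cases the components solve \eqref{LLG} and have data independent of $\e$. They determine $(\mu t,x)$ through locally holomorphic functions, and $\mu t$ determines $(t,\e)$ continuously when $t>0$. This gives the sequential part of the definition of isolation.

Let $B$ consist of $v$ and these components. Suppose that $c_0\p_tB+c_1\p_\e B+c_2\p_1B+c_3\p_2B=0$ at $\e=0$, with complex coefficients. Since $\mu=i$ and $\p_\e\mu=1$ there, the flat components give $c_2=c_3=0$ and $c_0=itc_1$. The sphere component then gives $c_1(\p_\e v-t\tau(v))=0$, so $c_1=0$ by \eqref{nonhol}.

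Finally replace $B$ by $B(L^{-2}(t+2),\e,x/L)$ with $L$ large, and choose $\e_1$ small.
\end{proof}

From now on $3\delta_0\le\e_1$, so that $B\circ\pi$ is defined on $Q\times\R^2$.

\section{Nonlinear constructions}

We first show that, for an isolated map, the tangential equations and positivity are the only conditions needed to find a target. We then solve these conditions in the rescaled variables and in the physical variables.

\begin{lem}[Construction of the metric]\label{real}
Let $\Psi:P\to(N,g)$ be isolated on $K$, with $F(\Psi)=0$ outside $K$. Let $h-\Psi^*g$ and the $1$-form $\beta$ vanish outside $K$, and put $\sigma=\Psi^*\omega+d\beta$. Assume that
\[
\E(h,\sigma)=0\ \text{ on }P,\qquad h+i\sigma>0\ \text{ on }K.
\]
Let $U_0$ and $O$ be neighbourhoods of $K$ and $\Psi(K)$. Then there are $m$, $\xi\in C_c^\infty(U_0;\C^m)$ and $\phi\in C_c^\infty(O\times\C^m)$ such that $\tilde g=g\oplus g_0+\Lev\phi$ is a K\"ahler metric, and $\tilde\Psi=(\Psi,\xi)$ satisfies
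\[
F(\tilde\Psi)=0,\qquad\tilde\Psi^*\tilde g=h.
\]
Moreover $\tilde\omega=\omega+d\Lambda$ and $\tilde\Psi^*\Lambda=\beta$, where $\Lambda=\sum_l\operatorname{Re}z_l\,d\operatorname{Im}z_l-d\phi\circ J$.
\end{lem}

\begin{proof}
Choose neighbourhoods $U'\Subset U\Subset U_0$ of $K$ such that $\Psi$ is a totally real embedding near $\overline U$, and $\Psi(\overline{U'})\subset O$ is disjoint from the closure of $\Psi(P\setminus U)$. Then $h+i\sigma>0$ on $U$.

{\bf Step 1:} The $2$-form.

By a partition of unity, $\beta=\sum_{l=1}^mf_l\,df_l'$ with real $f_l,f_l'\in C_c^\infty(U')$. Put $\xi_l=f_l+if_l'$. For the product metric $g'=g\oplus g_0$, the map $\tilde\Psi$ pulls back the K\"ahler form to $\sigma$. The tensor $S=h-\tilde\Psi^*g'$ is compactly supported in $U'$.

If $U$ meets $\p P$, extend $\tilde\Psi$, $S$ and $\p_j$ slightly across the boundary. Cut off the extension of $S$ close to the boundary. Positivity persists, because it is an open and convex condition. Let $\Sigma$ be the image of the enlarged $U$. It is a totally real submanifold. We identify a tubular neighbourhood of $\Sigma$ with a neighbourhood of the zero section of its normal bundle, with fibre variable $\nu$. All potentials below are supported in a thin tube over a compact part of $\Sigma$. They lie in $O\times\C^m$ and vanish near $\tilde\Psi(P\setminus U)$.

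{\bf Step 2:} The symmetric tensor.

A vector at a point of $\Sigma$ has a unique decomposition $X+JY+n$, with $X,Y\in T\Sigma$ and $n\perp T\Sigma\oplus JT\Sigma$. Put $\phi_2=\frac12S(Y(\nu),Y(\nu))$. Along $\Sigma$, the square norm of $X+JY+n$ for $g'+\Lev\phi_2$ is
\[
h(X,X)+h(Y,Y)-2\sigma(X,Y)+|n|^2,
\]
which is positive definite.

Let $\chi_\rho=1-\eta(\log|\nu|/\log\rho)$ for $|\nu|<1$. It equals $1$ for $|\nu|\le\rho^2$ and $0$ for $|\nu|\ge\rho$. For $j=1,2$ its derivatives of order $j$ are $O(|\nu|^{-j}|\log\rho|^{-1})$. Since $\phi_2$ vanishes to second order on $\Sigma$,
\[
g'':=g'+\Lev(\chi_\rho\phi_2)=(1-\chi_\rho)g'+\chi_\rho(g'+\Lev\phi_2)+O(|\log\rho|^{-1}).
\]
For small $\rho$ this is a K\"ahler metric, and its pullbacks by $\tilde\Psi$ are $(h,\sigma)$.

{\bf Step 3:} The normal equations.

Let $\mathcal R=g''(F(\tilde\Psi),\cdot)$, computed in the metric $g''$. It is compactly supported in $U'$. By \eqref{tan} it annihilates $T\Sigma$. Extend it across the boundary, if necessary, with the same properties.

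Choose functions $\ell,r$ that vanish on $\Sigma$ and satisfy there
\[
dr=\mathcal R,\qquad d\ell(J\p_1\tilde\Psi)=1,\qquad d\ell(J\p_2\tilde\Psi)=0.
\]
We can take both linear in $\nu$. The choice of $\ell$ is possible because $\Sigma$ is totally real. Put
\[
\phi_3=\ell^2r-\tfrac23\mathcal R(J\p_1\tilde\Psi)\,\ell^3.
\]
Along $\Sigma$ we then have $D^3\phi_3(J\p_j\tilde\Psi,J\p_j\tilde\Psi,\cdot)=2\mathcal R$.

Adding $\Lev\phi_3$ does not change the metric on $\Sigma$. By the Koszul formula, it changes $g''(\nabla_XX,Y)$ there by
\[
\tfrac12D^3\phi_3(X,X,Y)-\tfrac12D^3\phi_3(JX,JX,Y)+D^3\phi_3(X,JX,JY).
\]
For $X\in T\Sigma$ only the middle term survives. So $\mathcal R$ is cancelled, and $F(\tilde\Psi)=0$.

The function $\eta(|\nu|/\rho')\phi_3$ has $C^2$ norm $O(\rho')$. Hence $\phi=\chi_\rho\phi_2+\eta(|\nu|/\rho')\phi_3$ gives a K\"ahler metric for small $\rho'$. Since $d\phi=0$ on $\Sigma$, we have $\tilde\Psi^*\Lambda=\beta$.
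\end{proof}

The next identity is the finite-dimensional model for collapse followed by dissipation.

\begin{lem}\label{model}
The $1$-form $\Xi_*=a\big((1+t)\,d\theta_1-d\theta_2\big)+p^{-4}d\e$ is smooth on $Q$, and
\[
\Xi_*(V_1)=0,\qquad \iota_{V_1}d\Xi_*-2b\,\Xi_*+ds=\e\,d\theta_1.
\]
\end{lem}

\begin{proof}
Smoothness follows from $\e=p^6q^2(1-q^4)$, and the first identity follows from $V_1\e=0$. For the second we may assume $\delta>0$. By \eqref{ids},
\[
\lambda^2\Xi_*=\e\big((1+t)d\theta_1-d\theta_2\big)+\delta\,d\e.
\]
Using $\Xi_*(V_1)=0$ and \eqref{ids} again,
\begin{align*}
\iota_{V_1}d\Xi_*-2b\,\Xi_*&=\lambda^{-2}\iota_{V_1}d(\lambda^2\Xi_*)
=\lambda^{-2}\iota_{V_1}(\e\,dt\wedge d\theta_1+d\delta\wedge d\e)\\
&=\e\,d\theta_1-a\,dt-\delta p^{-4}d\e=\e\,d\theta_1-ds.\qedhere
\end{align*}
\end{proof}

\begin{lem}[The concentrating part]\label{core}
If $\delta_0$ is small, there are $D>0$, an invariant symmetric tensor $h$ and an invariant $1$-form $\alpha$ on $Q\times\R^2$ such that:

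\textup{(1)} $(h,\alpha)=(w^*g_0,w^*\alpha_0)$ for $|y|\ge3R$;

\textup{(2)} $\E(h,d\alpha)=0$, and $h+i\,d\alpha>0$ for $|y|\le3R$;

\textup{(3)} $\int h(V,V)\,dy=D+O(\delta)$ and $\frac12\int h_{jj}\,dy=D(4-s)+O(\delta)$.
\end{lem}

\begin{proof}
Let $Z$ range over $\p_p,\p_q,\p_{\theta_2}$. Since $d\theta_1(V)=1$, the fields $V,\p_1,\p_2,Z$ form a frame. We describe changes of $h$ by their entries in this frame. Entries not mentioned are left unchanged.

For an invariant pair, with $\sigma=d\alpha$, formula \eqref{E} gives
\begin{align}
\E(V)&=-\e h(V,V)+\p_jh(V,\p_j)-\tfrac12V_0h_{jj}-\tfrac b2\p_k(y^kh_{jj}),\label{EV}\\
\E(\p_k)&=\sigma(V,\p_k)-\e h(V,\p_k)+\p_jh_{jk}-\tfrac12\p_kh_{jj},\label{Ek}\\
\E(Z)&=\sigma(V,Z)-\e h(V,Z)+\p_jh(\p_j,Z)-\tfrac12Zh_{jj}.\label{EZ}
\end{align}
All our pairs will be Schwartz in $y$. Let $\alpha_Q$ be the part of $\alpha$ tangent to $Q$, and define on $Q$
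\begin{gather*}
\mathbf e=\tfrac12\int h_{jj}\,dy,\qquad\mathbf d=\int h(V,V)\,dy,\qquad\mathbf m=\int y^kh(V,\p_k)\,dy,\\
\Xi=\int\alpha_Q\,dy+\tfrac12\,d\!\int y^k\alpha(\p_k)\,dy.
\end{gather*}
Integration by parts gives
\begin{align}
\int\E(V)\,dy&=-\e\mathbf d-V_0\mathbf e,\label{MV}\\
\int y^k\E(\p_k)\,dy&=2\,\Xi(V_1)-\e\mathbf m,\label{Mk}\\
\int\E(Z)\,dy&=(\iota_{V_1}d\Xi-2b\,\Xi-d\mathbf e)(Z)-\e\int h(V,Z)\,dy.\label{MZ}
\end{align}
In \eqref{Mk} we used that $h_{jk}-\frac12\delta_{jk}h_{ll}$ is trace free, and that $\int y^k\sigma(V,\p_k)\,dy=2\Xi(V_1)$. In \eqref{MZ} we used $\int y^k\sigma(\p_k,Z)\,dy=-2\Xi(Z)$.

We start from $(w^*g_0,w^*\alpha_0)$, and mark its quantities with a superscript $0$. By \eqref{tan} and Lemma \ref{profile}, $\E^0$ is supported in $|y|\le R$. Fix a radial $\chi\ge0$ with $\int\chi=1$ that is positive on $|y|\le R$ and supported in $|y|\le2R$. The constant $D$ will be chosen in Step 4. At each step $\E$ refers to the current pair, and it remains supported in $|y|\le2R$.

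{\bf Step 1:} The component $\E(V)$.

For a smooth function $f(p,q)$ to be determined, prescribe
\[
\mathbf e=D(4-s)-\e f,\qquad\mathbf d=D+V_0f.
\]
Then $V_0\mathbf e=-\e\mathbf d$ by \eqref{ids}. Put $\Phi=\mathcal D\big(\chi\int\E^0(V)\,dy-\E^0(V)\big)$. Add
\begin{gather*}
(\mathbf e-\mathbf e^0)\chi\,\delta_{jk}\ \text{ to }h_{jk},\qquad
(\mathbf d-\mathbf d^0)\chi\ \text{ to }h(V,V),\\
\Phi_k+b(\mathbf e-\mathbf e^0)y^k\chi\ \text{ to }h(V,\p_k).
\end{gather*}
By \eqref{EV}, and \eqref{MV} for the initial pair, we obtain $\E(V)=0$.

Now $\mathbf m=\mathbf m_1+cb\,\mathbf e$, where $c=\int|y|^2\chi\,dy$ and $\mathbf m_1$ does not depend on $f$. We define $f$ by
\[
(2+cb\e)f=\mathbf m_1+cbD(4-s),
\]
so that $\mathbf m=2f$.

{\bf Step 2:} The components $\E(\p_k)$.

By invariance, $\E(\p_k)=\p_k\Pi$ with $\Pi$ radial and supported in $|y|\le2R$. Add $\Pi\,d\theta_1$ to $\alpha$. This changes $\sigma(V,\p_k)$ by $-\p_k\Pi$, so $\E(\p_k)=0$. It does not affect \eqref{EV}. By \eqref{Mk} we now have $\Xi(V_1)=\e f$.

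{\bf Step 3:} The components $\E(Z)$.

The $1$-form $\beta=D\,\Xi_*+\e f\,d\theta_1-\Xi$ on $Q$ satisfies $\beta(V_1)=0$. Adding $\chi\beta$ to $\alpha$ therefore leaves \eqref{EV} and \eqref{Ek} unchanged. It makes $\Xi=D\,\Xi_*+\e f\,d\theta_1$. Since
\[
\iota_{V_1}d(\e f\,d\theta_1)=V_0(\e f)\,d\theta_1-d(\e f),\qquad -d\mathbf e=D\,ds+d(\e f),
\]
Lemma \ref{model} shows that $\iota_{V_1}d\Xi-2b\,\Xi-d\mathbf e$ is a multiple of $d\theta_1$. It thus vanishes on each $Z$.

Subtract $\chi\int h(V,Z)\,dy$ from $h(V,Z)$. Then $\int\E(Z)\,dy=0$ by \eqref{MZ}. Subtract $(\mathcal D\E(Z))_j$ from $h(\p_j,Z)$. These two changes enter only \eqref{EZ}, and now $\E=0$. No step has involved division by $\e$ or $\delta$, so the pair is smooth on $Q\times\R^2$.

{\bf Step 4:} Positivity.

Where $\delta=0$ we have $\e=b=0$ and $V_0=0$. There $\int\E^0(V)\,dy=0$ by \eqref{MV}, so $\Phi$ and $\Pi$ are supported in $|y|\le R$ and do not depend on $D$. On the span of $V,\p_1,\p_2$, the Hermitian form $h+i\sigma$ is then the sum of three terms:
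\begin{itemize}
\item the initial form, which is positive for $|y|\le3R$;
\item a form that is supported in $|y|\le R$ and independent of $D$;
\item $\chi\operatorname{diag}\big(D-\mathbf d^0,\ D(4-s)-\mathbf e^0,\ D(4-s)-\mathbf e^0\big)$.
\end{itemize}
Since $s\le3$, the sum is positive for $|y|\le3R$ when $D$ is large. Fix such a $D$. After decreasing $\delta_0$, positivity on this span holds throughout $Q\times\{|y|\le3R\}$.

Finally, take a radial $\chi'\ge0$ that equals $1$ on $|y|\le2R$ and is supported in $|y|\le3R$. Add $C\chi'$ to the three diagonal entries $h(Z,Z)$. These entries do not occur in \eqref{EV}--\eqref{EZ}. For large $C$, the full form $h+i\sigma$ is positive on $|y|\le2R$, by taking Schur complements. On $2R\le|y|\le3R$ it is the initial form plus a nonnegative term. Statement (3) follows from Step 1.
\end{proof}

We now return to the physical variables. By \eqref{dist} and $p^4=t+\frac32\delta^2$, we can choose $t_0\in(0,\frac12)$ and $\e_0\in(0,\e_1]$ so that $\Upsilon$ takes values in $Q\times\R^2$ for $(t,\e)\in([-t_0,2]\times[0,\e_0])\setminus\ZZ_0$. Put
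\[
\ZZ=\ZZ_0\times\{x=0\},\qquad(h^c,\alpha^c)=\Upsilon^*(h,\alpha).
\]
Near a point of $\ZZ_0\times\{x\ne0\}$ we have $|y|\gtrsim\delta^{-1/2}$. The Schwartz decay of $w$ and the derivative bounds of Section 2 show that $w\circ\Upsilon$, $h^c$ and $\alpha^c$ extend smoothly by zero to such points. Hence $(h^c,\alpha^c)$ is smooth and invariant off $\ZZ$, and $\E(h^c,d\alpha^c)=0$.

Let $\zeta=\zeta_1(t)\zeta_2(x)$, where $\zeta_1=0$ for $t\le-\frac34t_0$ and $\zeta_1=1$ for $t\ge-\frac12t_0$, and where $\zeta_2$ is radial, with $\zeta_2=1$ for $|x|\le\frac12$ and $\zeta_2=0$ for $|x|\ge\frac34$. Define
\begin{gather*}
P_*=\big([-2,2]\times[0,\e_0]\times M\big)\setminus\ZZ,\\
K_*=\{-\tfrac34t_0\le t\le-\tfrac12t_0,\ |x|\le\tfrac34\}\cup\{t\ge-\tfrac34t_0,\ \tfrac12\le|x|\le\tfrac34\}\subset P_*.
\end{gather*}
The set $K_*$ is compact, and $\zeta$ is locally $0$ or $1$ outside it.

\begin{lem}[Localization]\label{glue}
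There is a smooth pair $(h',\alpha')$ on $P_*$ that equals $(\zeta h^c,\zeta\alpha^c)$ outside $K_*$ and satisfies $\E(h',d\alpha')=0$.
\end{lem}

\begin{proof}
Start from $(\zeta h^c,\zeta\alpha^c)$. Its error $\E$ is invariant and supported in $K_*$, with components
\begin{align*}
\E_t&=-\e h_{tt}+\p_jh_{jt}-\tfrac12\p_th_{jj},\\
\E_k&=\sigma_{tk}-\e h_{tk}+\p_jh_{jk}-\tfrac12\p_kh_{jj},\\
\E_\e&=\sigma_{t\e}-\e h_{t\e}+\p_jh_{j\e}-\tfrac12\p_\e h_{jj}.
\end{align*}
Fix a radial $\chi\in C_c^\infty(\{\frac12<|x|<\frac34\})$ with $\int\chi=1$. All time integrals below start at $-2$, and $\E$ again refers to the current pair.

First add $\chi\delta_{jk}\int^t\!\int\E_t\,dx\,dt'$ to $h_{jk}$. This makes $\int\E_t\,dx=0$. Subtract $(\mathcal D\E_t)_j$ from $h_{jt}$. Then $\E_t=0$.

Next write $\E_k=\p_k\Pi$, with $\Pi$ radial and supported in $|x|\le\frac34$. Let $\Pi_0=\Pi|_{x=0}$. For $t\ge-\frac12t_0$ we have $\Pi=\Pi_0$ on $|x|\le\frac12$. So the form
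\[
(\Pi-\Pi_0\zeta_2)\,dt-\Big(\int^t\Pi_0\,dt'\Big)d\zeta_2
\]
is supported in $K_*$. Adding it to $\alpha$ changes $\sigma_{tk}$ by $-\p_k\Pi$. Then $\E_k=0$, and $\E_t$ is unchanged.

Finally subtract $\big(\int^t\!\int\E_\e\,dx\,dt'\big)\chi\,d\e$ from $\alpha$. This makes $\int\E_\e\,dx=0$. Subtract $(\mathcal D\E_\e)_j$ from $h_{j\e}$. These two changes affect only $\E_\e$, which now vanishes. Every correction is smooth and supported in $K_*$.
\end{proof}

\section{The limit behaviour}

It remains to assemble the target and pass to the limit. We use the dilated domain of Lemma \ref{back}. Theorem \ref{main} follows from the next statement by undoing the dilation and translating time, with $T=2L^{-2}$ and $\kappa=DL^2$.

\begin{thm}
There are a compact K\"ahler manifold $N$ and a smooth map $\mathbf u:P_*\to N$ such that $u_\e=\mathbf u(\cdot,\e,\cdot)$ solves \eqref{LLG} for $0<\e\le\e_0$, and $u_\e(-2)$ is independent of $\e$. As $\e\to0$,
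\begin{equation}\label{measure}
\e|\p_tu_\e|^2dx\,dt\rightharpoonup D\,1_{[0,2]}(t)\,dt\otimes\delta_{x=0}.
\end{equation}
The other conclusions of Theorem \ref{main} hold with $[0,T)$ and $[T,2T]$ replaced by $[-2,0)$ and $[0,2]$, and with $\kappa$ and $2\kappa T$ replaced by $D$ and $4D$.
\end{thm}

\begin{proof}
{\bf Step 1:} The size of the background.

The pairs $(h,\alpha)$ and $(h',\alpha')$ were constructed without using the metric of $N_0$. Multiplying that metric by a constant does not change the equation for $B$. Since $B$ is totally real on the compact set $K_*$, we can choose the constant so large that the pullbacks $h_B,\sigma_B$ satisfy
\begin{equation}\label{large}
(h_B+h')+i(\sigma_B+d\alpha')>0\quad\text{on }K_*.
\end{equation}
We fix this metric on $N_0$. By \eqref{tan}, $\E(h_B,\sigma_B)=0$.

{\bf Step 2:} The metric near the concentrating part.

Apply Lemma \ref{real} in the rescaled variables, with
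\[
\Psi=(B\circ\pi,w),\qquad K=Q\times\{|y|\le3R\},\qquad O=N_0\times(\C^6\setminus\{0\}),
\]
the symmetric tensor $\pi^*h_B+h$, and $\beta=\alpha-w^*\alpha_0$. The hypotheses follow from Lemmas \ref{profile} and \ref{core}, because $\pi^*(h_B+i\sigma_B)$ is nonnegative. We obtain a K\"ahler manifold $N_1=N_0\times\C^6\times\C^{m}$, with metric $g_1$, and a solution $(B\circ\pi,w,\xi)$.

Composing with $\Upsilon$ gives a family $(B,\mathcal W)$ of solutions of \eqref{LLG} for $t\ge-t_0$. It is smooth off $\ZZ$, since $\xi$ has compact support. The K\"ahler form of $N_1$ is $\omega_{N_0}+d\Lambda_1$, where $\Lambda_1=\alpha_0+\Lambda$, and
\[
(B,\mathcal W)^*g_1=h_B+h^c,\qquad(B,\mathcal W)^*\Lambda_1=\alpha^c.
\]
By the choice of $O$, the metric $g_1$ is the product metric near $N_0\times\{0\}$. Thus $(B,0)$ is also a family of solutions, with pullbacks $h_B$ and $0$.

{\bf Step 3:} The common initial datum.

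The map $\Psi_*=(B,\zeta\mathcal W):P_*\to N_1$ satisfies $F(\Psi_*)=0$ outside $K_*$. It is isolated on $K_*$, because $B$ is. Apply Lemma \ref{real} to $\Psi_*$, with the tensor $h_B+h'$, the form $\beta=\alpha'-\Psi_*^*\Lambda_1$, and $U_0=P_*\cap\{t>-1,\ |x|<1\}$. The support conditions follow from Step 2 and Lemma \ref{glue}. The tangential equations follow by linearity, and positivity is \eqref{large}.

We obtain a K\"ahler metric on $N_1\times\C^{m'}$ and a family of solutions
\[
\mathbf u=(B,\zeta\mathcal W,\xi'),\qquad\text{with pullback metric }h_B+h'.
\]
It equals $(B,0,0)$ for $t\le-1$ and for $|x|\ge1$. In particular its initial value is smooth and independent of $\e$. For $\e>0$ the slice of $P_*$ is all of $[-2,2]\times M$, so $u_\e$ is smooth there.

The image of $\mathbf u$ is bounded. The first potential is compactly supported in $N_1$, and the second in $N_1\times\C^{m'}$. We divide the linear factors by a lattice whose fundamental cube contains the image and these supports in its interior, and we extend the potentials periodically. This gives the compact K\"ahler manifold $N$.

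{\bf Step 4:} The dissipation.

On $\{t\ge-\frac12t_0,\ |x|\le\frac12\}$ we have $h'=h^c$. Outside this set $h'$ is bounded and compactly supported. So, up to a measure of total mass $O(\e)$, the left side of \eqref{measure} is the restriction to this set of
\[
\e\,h^c(\p_t,\p_t)\,dx\,dt=\e\lambda^{-2}h(V,V)\,dy\,dt=a\,h(V,V)\,dy\,dt,\qquad x=\lambda y.
\]
Here $0\le a\le1$, and $h(V,V)$ is uniformly Schwartz in $y$. Let $\e\to0$ at a fixed $t$.

If $t<0$, then $\delta^2\to2|t|$ and $s\to0$, so $a=s/(s+\delta^2)\to0$.

If $t>0$, then $\delta\to0$ and $s\to t$, so $a\to1$ and $\lambda^2=\e/a\to0$. Also $\int h(V,V)\,dy\to D$, by Lemma \ref{core}(3).

Dominated convergence gives \eqref{measure}, and the convergence of the mass on each time interval $[-2,t]$. By \eqref{energy},
\begin{equation}\label{limE}
E(u_\e(t))\to E(u_\e(-2))-Dt_+.
\end{equation}
The convergence is uniform, because the energies are monotone in $t$ and the limit is continuous.

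{\bf Step 5:} The limiting map.

Let $u=\mathbf u(\cdot,0,\cdot)$. Since $\mathbf u$ is smooth on $P_*$, we have $u_\e\to u$ locally smoothly away from $[0,2]\times\{0\}$, and $u$ solves \eqref{SM} there. The maps are bounded, and Lemma \ref{back} controls the region $|x|\ge1$. Hence the convergence holds in $C([-2,2];L^2)$. Interpolation with the energy bound gives convergence in $H^r$ for $r<1$.

For $t\ge0$ and small $x\ne0$ we have $u=(B,0,0)$. So $u$ extends smoothly to $[0,2]\times M$, where it solves \eqref{SM} by continuity. For each $t\in[0,2]$, Lemma \ref{core}(3) gives
\[
E(u_\e(t))-E(u(t))\longrightarrow D(4-t)>0.
\]
This rules out convergence in $\dot H^1$. Together with \eqref{limE}, it shows that $E(u(t))=E(u(-2))-4D$.

Finally, $h_{jj}$ is bounded, and it is bounded below for $|y|\le3R$. Thus the supremum of the gradient is comparable to $\lambda^{-1}$ when $\lambda$ is small. For $\e=0$ and $t<0$ we have $q=1$, so $\lambda=(2|t|)^{3/4}$. For fixed $t>0$ we have $\lambda^2/\e\to1$. This proves the remaining assertions.
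\end{proof}

\end{document}
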